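\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\New}{New}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\RE}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\title{A B\'ezout theorem for the space of amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Laurent polynomials whose amoeba has no complement component of a given order form a closed semialgebraic set, which we call a wall. The walls decompose the space of polynomials according to the complement components of the amoeba. We prove that they intersect like hyperplanes, in every dimension and for every support. Any $r$ walls meet an irreducible projective family of polynomials of dimension $N\ge r$. The intersection is connected if $N>r$, and for $N=r$ its number of components is at most the degree of the family. A Lefschetz theorem holds as well.

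As a consequence, for every Newton polytope the polynomials with solid amoeba form a path-connected set, and so do those with amoeba of genus at most $k$. This remains true if the vertex coefficients are prescribed. We also show that, with the boundary coefficients fixed, the volumes of all bounded complement components can be prescribed arbitrarily, together with one phase for each of them. This is an analogue, in all dimensions, of the existence part of a theorem of Kenyon and Okounkov on Harnack curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\C[z_1^{\pm1},\ldots,z_n^{\pm1}]$ be a non-zero Laurent polynomial. Following Gelfand, Kapranov and Zelevinsky \cite{GKZ}, its \emph{amoeba} $\cA(f)$ is obtained by applying the map
\[
\Log:(\C^*)^n\to\R^n,\qquad \z\mapsto(\log|z_1|,\ldots,\log|z_n|)
\]
to the zero set of $f$. Amoebas link algebraic and tropical geometry \cite{Mik}. They also govern the domains of convergence of Laurent expansions \cite{FPT} and the phase diagrams of dimer models \cite{KO}.

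Forsberg, Passare and Tsikh \cite{FPT} labeled the components of $\R^n\setminus\cA(f)$ by distinct lattice points of the Newton polytope $\New(f)$, their \emph{orders}. We write $E_\alpha(f)$ for the component of order $\alpha$, which may be empty. Every vertex of $\New(f)$ is an order, and the amoeba is \emph{solid} if there are no other orders. Its \emph{genus} is the number of bounded complement components. Among the polynomials with exponents in a fixed finite set $A$, let $U_\alpha$ consist of those with $E_\alpha(f)\ne\emptyset$. We call the complement $W_\alpha$ of $U_\alpha$ a \emph{wall}. To understand the \emph{space of amoebas} is to understand how these sets fit together.

The general results on this problem are due to Rullg{\aa}rd \cite{Ru1,Ru2}. He proved that every set of lattice points of a lattice polytope which contains the vertices is the set of orders of some amoeba. He also proved that a single wall meets every projective line in a non-empty connected set \cite[Theorem 14]{Ru2}. A univariate case of the latter statement is Ullman's theorem that the limiting spectrum of a banded Toeplitz matrix is connected \cite{Ull}. Theobald and de Wolff \cite{TdW} studied supports consisting of the vertices of a simplex and one interior point. When this point is the barycenter, they showed that its wall cuts out a region bounded by a hypocycloid in the plane of the inner coefficient. These connectedness results all concern one wall at a time. For a general Newton polytope, however, the solid amoebas are cut out by as many walls as there are non-vertex lattice points. We know of no general result on the topology of such intersections beyond their non-emptiness.

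The aim of this paper is to show that the walls, although they are not complex varieties and may have interior points, obey the intersection theory of hyperplanes. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:sep} we pass algebraic hypersurfaces through given points of a wall. They stay close to the wall, and away from it an equation of degree $D$ has a continuous $D$-th root (Theorem~\ref{thm:sep}). The construction rests on the cyclic products of Purbhoo's Nullstellensatz \cite{Pur} and on the complex Ronkin coefficients of Passare and Rullg{\aa}rd \cite{PR}.

Section~\ref{sec:bezout} contains our main result, Theorem~\ref{thm:bezout}. An irreducible projective family of polynomials of dimension $N$ and degree $e$ meets any $r\le N$ walls. The intersection is connected for $r<N$ and has at most $e$ components for $r=N$. In particular, it is always connected for a linear system. Rullg{\aa}rd's theorem is the case $r=N=e=1$, and the idea of treating walls like hypersurfaces is already present in his use of plurisubharmonic functions. The case $r=N$ is the delicate one, since $N$ hypersurfaces in $\PP^N$ usually meet in many points. It follows from a divisibility property of local intersection numbers. We also prove a Lefschetz theorem for walls (Theorem~\ref{thm:lef}).

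In Section~\ref{sec:solid} we deduce that, for every Newton polytope, the polynomials with solid amoeba form a path-connected set, as do those of genus at most $k$. Both statements persist when the vertex coefficients are prescribed (Theorem~\ref{thm:slice} and Corollary~\ref{cor:solid}).

Section~\ref{sec:vol} deals with the size of the components. Kenyon and Okounkov \cite{KO} showed that the areas of the bounded components, together with the boundary data, are global coordinates on the space of Harnack curves of a given degree. We prove that in every dimension, and for arbitrary boundary coefficients, the volumes and phases of the bounded components can be prescribed freely (Theorem~\ref{thm:vol}). This refines Rullg{\aa}rd's existence theorem and gives lower bounds for the Betti numbers of the strata of the space of amoebas. Uniqueness fails in this generality (Example~\ref{exa:loop}).

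Our connectedness results concern closed conditions on the amoeba. We do not settle Rullg{\aa}rd's question whether the open sets $U_\alpha$ are connected \cite[p.~39]{Ru2}. The solidness of maximally sparse polynomials (see \cite{PR,Nis}) is neither used nor addressed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Amoebas}

For $\w\notin\cA(f)$, the $j$-th coordinate of the order of $\w$ is the winding number of $f$ along the $j$-th circle of the torus $\Log^{-1}(\w)$. We use the following facts from \cite{FPT}. The set $E_\alpha(f)$ of points of order $\alpha\in\Z^n$ is open and convex, and it is empty unless $\alpha\in\New(f)$. If it is non-empty, then its recession cone is the normal cone of $\New(f)$ at $\alpha$. In particular, the bounded components are those whose order lies in the interior of $\New(f)$.

We say that the term $b_\alpha\z^\alpha$ \emph{dominates} $f=\sum_\beta b_\beta\z^\beta$ at $\w$ if
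\[
|b_\alpha|e^{\langle\alpha,\w\rangle}\ >\ \sum_{\beta\ne\alpha}|b_\beta|e^{\langle\beta,\w\rangle}.
\]
This is lopsidedness in the sense of \cite{Pur}. In this case $f/(b_\alpha\z^\alpha)$ has positive real part on $\Log^{-1}(\w)$, so that $\w\in E_\alpha(f)$.

\subsection{The space of amoebas and its walls}

Fix a finite set $A\subset\Z^n$. Let $\C^A$ be the vector space of Laurent polynomials with exponents in $A$, and let $\PP=\PP(\C^A)$ be its projectivization. We use the same letter for a polynomial and for its class in $\PP$. It costs nothing to allow a threshold for the size of the components. A \emph{cube of radius} $\rho\ge0$ is a set $B(\w,\rho)=\w+[-\rho,\rho]^n$.

\begin{defn}
For $\alpha\in\Z^n$ and $\rho\ge0$ let
\[
U_\alpha(\rho)\ =\ \{f\in\PP:\ E_\alpha(f)\text{ contains a cube of radius }\rho\}.
\]
The sets $W_\alpha(\rho)=\PP\setminus U_\alpha(\rho)$ are called \emph{walls}. For $\rho=0$ we obtain the sets $U_\alpha$ and $W_\alpha$ of the introduction.
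\end{defn}

We do not require $\alpha\in A$. If $\alpha$ is a vertex of $\conv A$, then $W_\alpha(\rho)$ is the hyperplane $\{b_\alpha=0\}$.

All walls are closed and semialgebraic (cf.\ \cite[Theorem 10]{Ru2}). Indeed, consider the pairs $(f,\w)$ such that $f$ has no zero over $B(\w,\rho)$. They form an open set, which is semialgebraic in $f$ and $e^{w_1},\ldots,e^{w_n}$. The order of $\w$ is locally constant on this set. Thus $U_\alpha(\rho)$ is the projection of a union of its connected components. Recall that connected semialgebraic sets are path-connected.

\subsection{Periods and phases}

Suppose that $E_\alpha(f)\ne\emptyset$. On the domain $\Log^{-1}(E_\alpha(f))$ all winding numbers of $\z^{-\alpha}f$ vanish. Hence this function has a holomorphic logarithm, which is unique up to $2\pi i\Z$. The constant term of its Laurent series is the function $\Phi_\alpha(f)$ of \cite{PR}. We call
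\[
\pi_\alpha(f)\ =\ \exp\left(\frac1{(2\pi i)^n}\int_{\Log^{-1}(\w)}\log\big(\z^{-\alpha}f(\z)\big)\,\frac{dz_1\cdots dz_n}{z_1\cdots z_n}\right),\qquad \w\in E_\alpha(f),
\]
the \emph{period} of the component, and $\pi_\alpha(f)/|\pi_\alpha(f)|$ its \emph{phase}. The period depends neither on $\w$ nor on the branch of the logarithm. It is holomorphic in $f$, and $\pi_\alpha(\lambda f)=\lambda\pi_\alpha(f)$ for $\lambda\in\C^*$. In other words, $\pi_\alpha$ is a nowhere vanishing holomorphic section of $\mathcal O(1)$ over $U_\alpha$. By taking the principal branch of $\log(f/(b_\alpha\z^\alpha))$ we see that
\begin{equation}\label{eq:phase}
\RE\big(\pi_\alpha(f)/b_\alpha\big)>0\quad\text{if $b_\alpha\z^\alpha$ dominates $f$ at some point.}
\end{equation}

The Ronkin function $N_f(\w)$ is the mean of $\log|f|$ over $\Log^{-1}(\w)$. It is convex, and on $E_\alpha(f)$ it equals $\log|\pi_\alpha(f)|+\langle\alpha,\w\rangle$. For a vertex $\beta$ of $\New(f)$ one has $\pi_\beta(f)=b_\beta$; see \cite{PR}.

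\section{Lopsidedness and separating hypersurfaces}\label{sec:sep}

Throughout this section $\alpha$ and $\rho$ are fixed. We abbreviate $U=U_\alpha(\rho)$ and $W=W_\alpha(\rho)$, and we write $|\gamma|=|\gamma_1|+\cdots+|\gamma_n|$ for $\gamma\in\Z^n$.

Let $\mu_m$ be the group of $m$-th roots of unity. As in \cite{Pur}, we multiply all translates of $\z^{-\alpha}f$ under $\mu_m^n$. The product is invariant under this group and therefore has the form
\[
\tilde f_m(\z)\ =\ \prod_{\omega\in\mu_m^n}(\omega\z)^{-\alpha}f(\omega\z)\ =\ \sum_{\gamma\in G_m}p_\gamma(f)\,\z^{m\gamma}.
\]
Here we may take $G_m=\{\gamma\in\Z^n:|\gamma|\le m^{n-1}\max_{\beta\in A}|\beta-\alpha|\}$. The cardinality $t_m$ of this set grows at most polynomially in $m$. The coefficients $p_\gamma$ are forms of degree $m^n$ on $\C^A$; their dependence on $m$ is suppressed.

A non-zero vector $k=(k_\gamma)_{\gamma\in G_m\setminus\{0\}}$ of non-negative integers is called \emph{balanced} if $\sum_\gamma k_\gamma\gamma=0$. For such a vector put $|k|=\sum_\gamma k_\gamma$ and
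\[
q_k\ =\ \prod_{\gamma\ne0}\Big(t_m\,e^{m\rho|\gamma|}\,\frac{p_\gamma}{p_0}\Big)^{k_\gamma}.
\]
This is a regular function on $\{p_0\ne0\}\subset\PP$. These functions test for lopsidedness of $\tilde f_m$ without reference to a point of $\R^n$.

\begin{lem}\label{lem:crit}
Let $m\ge1$ and $f\in\PP$. If $p_0(f)\ne0$ and $|q_k(f)|<1$ for all balanced $k$, then $f\in U$.
\end{lem}

\begin{proof}
Let $G$ be the set of all $\gamma\ne0$ with $p_\gamma(f)\ne0$. For $\gamma\in G$ put
$a_\gamma=\log\big(t_me^{m\rho|\gamma|}|p_\gamma(f)/p_0(f)|\big)$.
The cone $\{k\in\R_{\ge0}^G:\sum k_\gamma\gamma=0\}$ is rational, so it is generated by integer vectors. By assumption $\sum k_\gamma a_\gamma<0$ for each non-zero integer vector in the cone, and hence for each non-zero vector in it. The theorem of the alternative for strict linear inequalities now gives a point $\w\in\R^n$ with
\[
a_\gamma+m\langle\gamma,\w\rangle<0\qquad\text{for all }\gamma\in G.
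\]
Over $B(\w,\rho)$ every non-constant term of $\tilde f_m$ thus has modulus less than $|p_0(f)|/t_m$. So the constant term dominates, and $B(\w,\rho)\subset E_0(\tilde f_m)$. In particular $f$ has no zero over this cube. If $\beta$ is the order of the cube with respect to $f$, then its order with respect to $\tilde f_m$ is $m^n(\beta-\alpha)$. Hence $\beta=\alpha$.
\end{proof}

The converse holds for large $m$, uniformly on compact sets. It is a variant of Purbhoo's convergence theorem.

\begin{lem}\label{lem:est}
Let $C\subset U$ be compact. For all sufficiently large $m$ we have on $C$
\[
\big|p_0/\pi_\alpha^{m^n}-1\big|\le\tfrac12\qquad\text{and}\qquad |q_k|\le4^{-|k|}\ \text{ for all balanced }k.
\]
\end{lem}

\begin{proof}
By compactness there are $\varepsilon>0$ and $L>0$ with the following property. For each $f\in C$ there is a point $\w$ such that $B(\w,\rho+\varepsilon)\subset E_\alpha(f)$, and the logarithm without constant term
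\[
\log\big(\z^{-\alpha}f/\pi_\alpha(f)\big)\ =\ \sum_{\gamma\ne0}u_\gamma\z^\gamma
\]
has modulus at most $L$ over this cube. Cauchy's inequalities give
\[
|u_\gamma|\,e^{\langle\gamma,\w\rangle+\rho|\gamma|}\ \le\ Le^{-\varepsilon|\gamma|}.
\]
Summing the logarithms of all translates, we find
\[
\tilde f_m/\pi_\alpha(f)^{m^n}\ =\ \exp\Big(m^n\sum_{\gamma\ne0}u_{m\gamma}\z^{m\gamma}\Big).
\]
The norm $\|\sum v_\gamma\z^\gamma\|=\sum|v_\gamma|e^{\langle\gamma,\w\rangle+\rho|\gamma|}$ is submultiplicative, and the exponent has norm at most $Lm^n\sum_{\gamma\ne0}e^{-\varepsilon m|\gamma|}$. Therefore
\[
\big\|\tilde f_m/\pi_\alpha(f)^{m^n}-1\big\|\ \le\ \delta_m,
\]
where $\delta_m=O(m^ne^{-\varepsilon m})$ does not depend on $f\in C$. The first assertion holds as soon as $\delta_m\le\frac12$. For balanced $k$ we then have
\[
|q_k(f)|\ =\ \prod_{\gamma\ne0}\Big(t_m\,e^{m\langle\gamma,\w\rangle+m\rho|\gamma|}\,\Big|\frac{p_\gamma(f)}{p_0(f)}\Big|\Big)^{k_\gamma}\ \le\ (2t_m\delta_m)^{|k|}.
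\]
Since $t_m\delta_m\to0$, the second assertion follows.
\end{proof}

The two lemmas yield the hypersurfaces that will stand in for the wall.

\begin{thm}\label{thm:sep}
Let $C\subset U$ be compact and let $F\subset W$ be finite. There are a form $H$ on $\C^A$ of some degree $D>\#F$ and a continuous function $\ell:C\to\C$ such that
\[
H=0\ \text{ on }F\qquad\text{and}\qquad H=e^{\ell}\,\pi_\alpha^D\ \text{ on }C.
\]
\end{thm}

\begin{proof}
Call a form $H$ of positive degree $D$ \emph{admissible} if $H/\pi_\alpha^D$ has a continuous logarithm on $C$. Products of admissible forms are admissible. Choose $m$ as in Lemma~\ref{lem:est}. Then $p_0$ is admissible.

Let $f\in F$. If $p_0(f)=0$, put $H_f=p_0$. Otherwise Lemma~\ref{lem:crit} provides a balanced $k$ with $|q_k(f)|\ge1$, and we put
\[
H_f\ =\ p_0^{|k|}\Big(1-\frac{q_k}{q_k(f)}\Big).
\]
This is a form of degree $|k|m^n$ which vanishes at $f$. It is admissible because the second factor has positive real part on $C$. The form $H=p_0\prod_{f\in F}H_f$ has the required properties.
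\end{proof}

The same estimates determine the complex analytic nature of $U$.

\begin{cor}\label{cor:stein}
The open set $U$ is a Stein manifold.
\end{cor}

\begin{proof}
The functions $b_\beta/\pi_\alpha$, $\beta\in A$, are holomorphic on $U$. They separate points and provide local coordinates. It remains to show that the holomorphic hull $\widehat C$ of a compact set $C\subset U$ is compact.

Choose $m$ as in Lemma~\ref{lem:est} and put $h=p_0/\pi_\alpha^{m^n}$. The functions $h$ and $h^{|k|}q_k$ are holomorphic on $U$. The bounds $|h-1|\le\frac12$ and $|h^{|k|}q_k|\le(3/8)^{|k|}$ hold on $C$, and hence on $\widehat C$. The functions $b_\beta/\pi_\alpha$ are bounded on $\widehat C$ as well. Consequently, for a norm on $\C^A$ and some $\kappa>0$,
\[
\widehat C\ \subset\ \big\{f\in\PP:\ |p_0(f)|\ge\kappa\|f\|^{m^n},\ \ |q_k(f)|\le\tfrac34\text{ for all balanced }k\big\}.
\]
The right-hand side is compact, and it lies in $U$ by Lemma~\ref{lem:crit}. Since $\widehat C$ is closed in $U$, it is compact.
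\end{proof}

\section{Intersections of walls}\label{sec:bezout}

We now intersect several walls with an algebraic family of polynomials. In this section $Y\subset\PP$ is an irreducible projective variety of dimension $N$ and degree $e$. We fix $1\le r\le N$, points $\alpha_1,\ldots,\alpha_r\in\Z^n$ and radii $\rho_1,\ldots,\rho_r\ge0$, and we put
\[
Z\ =\ Y\cap W_{\alpha_1}(\rho_1)\cap\cdots\cap W_{\alpha_r}(\rho_r).
\]

\begin{thm}\label{thm:bezout}
The following statements hold.
\begin{enumerate}
\item[(a)] The set $Z$ is non-empty.
\item[(b)] If $r<N$, then $Z$ is connected.
\item[(c)] If $r=N$, then $Z$ has at most $e$ connected components.
\end{enumerate}
In particular, if $Y$ is a linear subspace, then $Z$ is non-empty and path-connected.
\end{thm}

The bound in (c) is attained when the $\alpha_i$ are vertices of $\conv A$ and $Y$ is transversal to the corresponding coordinate subspace.

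\begin{proof}
Let $\Omega_1,\ldots,\Omega_s$ be pairwise disjoint open subsets of $Y$ which cover $Z$, and suppose that each $\Omega_j$ contains a point $f_j\in Z$. We allow $s=0$, which corresponds to $Z=\emptyset$. Since $Z$ is compact and semialgebraic, we can take $s$ to be its number of components. We have to show that $s\ge1$, that $s\le1$ if $r<N$, and that $s\le e$ if $r=N$.

The compact set $R=Y\setminus(\Omega_1\cup\cdots\cup\Omega_s)$ is covered by the open sets $U_{\alpha_i}(\rho_i)$. Choose continuous functions $\chi_i:\PP\to[0,1]$ with compact supports $C_i\subset U_{\alpha_i}(\rho_i)$ such that $\chi_1+\cdots+\chi_r>0$ on $R$. By Theorem~\ref{thm:sep} there are forms $H_i$ of degrees $D_i>s$ which vanish at $f_1,\ldots,f_s$ and satisfy
\begin{equation}\label{eq:root}
H_i\ =\ e^{\ell_i}\,\pi_{\alpha_i}^{D_i}\quad\text{on }C_i
\end{equation}
with continuous functions $\ell_i$. The algebraic set
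\[
X\ =\ Y\cap\{H_1=\cdots=H_r=0\}
\]
is disjoint from $R$ and meets every $\Omega_j$.

\smallskip
(a) As $r\le N$, the set $X$ is non-empty. Hence $s\ge1$.

\smallskip
(b) The intersection of an irreducible projective variety of dimension $N$ with fewer than $N$ hypersurfaces is connected. (Raise the equations to a common degree, apply the Veronese embedding, and use the connectedness theorem for linear sections \cite[Section 3.3]{Laz}.) So $X$ is connected, and $s\le1$.

\smallskip
(c) Put $D=D_1\cdots D_N$. We first make the intersection transversal. Call a tuple of forms of degrees $D_1,\ldots,D_N$ \emph{good} if it cuts $Y$ transversally in $eD$ smooth points and nowhere else. By the theorems of Bertini and B\'ezout, the good tuples contain a non-empty Zariski open set $\mathcal G$.

Consider the variety of all $(y_1,\ldots,y_s,H_1',\ldots,H_N')$, where the $y_j$ are distinct points of $Y$ and $H_i'$ is a form of degree $D_i$ vanishing at all $y_j$. Since $D_i>s$, the points impose independent conditions on the forms. So this variety is a vector bundle over an irreducible base, and hence irreducible. Its Zariski open subset where $(H_1',\ldots,H_N')\in\mathcal G$ is non-empty, because $eD\ge s$. This subset is therefore dense in the Euclidean topology.

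Property \eqref{eq:root} survives small perturbations of $H_i$, with a new function $\ell_i$. We may thus assume that $(H_1,\ldots,H_N)$ is good, that \eqref{eq:root} holds, and that $X$ meets every $\Omega_j$. As before, $X\cap R=\emptyset$.

\smallskip
\noindent\emph{Claim.} The number of points of $X\cap\Omega_j$ is divisible by $D$.

\smallskip
If $Y$ is singular, we pull everything back to a resolution which is an isomorphism over the smooth locus. This does not change $X$. So we work on a compact complex manifold of dimension $N$.

Let $\sigma$ be a continuous section of a complex vector bundle of rank $N$ which has no zero on $R$. Since $\partial\Omega_j\subset R$, the section has a well-defined algebraic number of zeros $\ind(\sigma,\Omega_j)\in\Z$ in $\Omega_j$. This number is invariant under homotopies without zeros on $R$. For the section $H=(H_1,\ldots,H_N)$ of $\bigoplus_i\mathcal O(D_i)$ it equals $\#(X\cap\Omega_j)$, because $H$ is holomorphic and transversal.

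Extend $\sigma_i=\chi_i\pi_{\alpha_i}$ by zero to a continuous section of $\mathcal O(1)$. The two homotopies
\[
\big((1-t+t\chi_i^{D_i})\,H_i\big)_{i=1}^N\qquad\text{and}\qquad\big(e^{(1-t)\ell_i}\,\sigma_i^{D_i}\big)_{i=1}^N,\qquad 0\le t\le1,
\]
join $H$ to $(\sigma_1^{D_1},\ldots,\sigma_N^{D_N})$, by \eqref{eq:root}. In the second one, the $i$-th entry is understood to be zero outside $C_i$. At a point of $R$ some $\chi_i$ is positive, and there the $i$-th entry is non-zero throughout. Hence
\[
\#(X\cap\Omega_j)\ =\ \ind\big((\sigma_1^{D_1},\ldots,\sigma_N^{D_N}),\Omega_j\big)\ =\ D\cdot\ind\big((\sigma_1,\ldots,\sigma_N),\Omega_j\big).
\]
To see the last equality, approximate $(\sigma_1,\ldots,\sigma_N)$ by a smooth section with non-degenerate zeros. At each zero, composition with $(x_1,\ldots,x_N)\mapsto(x_1^{D_1},\ldots,x_N^{D_N})$ multiplies the local degree by $D$. This proves the claim.

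\smallskip
Each $\Omega_j$ therefore contains at least $D$ of the $eD$ points of $X$. Thus $s\le e$.
\end{proof}

For smooth families, part (b) is the lowest case of a statement on cohomology.

\begin{thm}\label{thm:lef}
If $Y$ is smooth, then the restriction $H^j(Y;\Z)\to H^j(Z;\Z)$ is bijective for $j<N-r$ and injective for $j=N-r$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:stein}, the set $Y\setminus Z$ is a union of $r$ Stein open subsets of $Y$, and all their intersections are Stein as well. A Stein manifold of dimension $N$ has no homology above degree $N$ \cite{AF}. The Mayer--Vietoris sequence and induction on $r$ give $H_i(Y\setminus Z;\Z)=0$ for $i\ge N+r$. By duality,
\[
H^j(Y,Z;\Z)\ \cong\ H_{2N-j}(Y\setminus Z;\Z)\ =\ 0\qquad\text{for }j\le N-r.
\]
The assertion follows from the exact sequence of the pair $(Y,Z)$.
\end{proof}

\section{Solid amoebas and amoebas of bounded genus}\label{sec:solid}

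In projective space the Newton polytope can degenerate. We now keep it fixed. Let $\Delta=\conv A$ have dimension $n$, let $V$ be its set of vertices, and let
\[
\mathcal P_A\ =\ \{f\in\C^A:\New(f)=\Delta\}\ =\ (\C^*)^V\times\C^{A\setminus V}.
\]
Choose a non-empty set $S\subset A\setminus V$ of exponents whose coefficients may vary. For $g\in\mathcal P_{A\setminus S}$ we consider the family
\begin{equation}\label{eq:family}
f_c\ =\ g+\sum_{\alpha\in S}c_\alpha\z^\alpha,\qquad c\in\C^S.
\end{equation}
The polynomials of \cite{TdW} are those for which $\Delta$ is a simplex, $S$ is one interior point, and $A=V\cup S$.

\begin{lem}\label{lem:infty}
Let $\rho\ge0$.
\begin{enumerate}
\item[(a)] Every non-zero $h\in\C^S$ has a term which dominates it on a cube of radius $\rho$.
\item[(b)] If $\|c\|$ is sufficiently large, then one of the terms $c_\alpha\z^\alpha$, $\alpha\in S$, dominates $f_c$ on a cube of radius $\rho$. The threshold for $\|c\|$ is uniform for $g$ in a bounded set.
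\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a vertex of $\New(h)$ and move a cube far out in a direction which exposes this vertex. For (b), note that domination on a given cube is an open condition on the polynomial. By (a), the polynomials which are dominated on some cube of radius $\rho$ by a term with exponent in $S$ form an open neighborhood in $\C^A$ of the unit sphere of $\C^S$. This neighborhood contains $f_c/\|c\|$ when $\|g\|/\|c\|$ is small.
\end{proof}

\begin{thm}\label{thm:slice}
Let $\rho_\alpha\ge0$ for $\alpha\in S$, and let $Z_S$ be the set of all $f\in\mathcal P_A$ such that, for each $\alpha\in S$, the set $E_\alpha(f)$ contains no cube of radius $\rho_\alpha$.
\begin{enumerate}
\item[(a)] For every $g\in\mathcal P_{A\setminus S}$, the set $\{c\in\C^S:f_c\in Z_S\}$ is non-empty, compact and path-connected.
\item[(b)] The set $Z_S$ is path-connected. So is its subset defined by prescribing non-zero values for the coefficients at the vertices.
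\end{enumerate}
\end{thm}

\begin{proof}
(a) The closure of the family \eqref{eq:family} in $\PP$ is a linear subspace $Y$ of dimension $\#S$. It is the union of the affine space $\C^S$ of parameters and the hyperplane $\PP(\C^S)$ at infinity. By Lemma~\ref{lem:infty}(a), no point at infinity lies in all of the $\#S$ walls $W_\alpha(\rho_\alpha)$. So the set in question is the compact set $Y\cap\bigcap_{\alpha\in S}W_\alpha(\rho_\alpha)$. Apply Theorem~\ref{thm:bezout} with $r=N$ and $e=1$.

(b) The set $Z_S$ is closed in $\mathcal P_A$, so the projection $Z_S\to\mathcal P_{A\setminus S}$ is proper by Lemma~\ref{lem:infty}(b). By (a) it is surjective with connected fibers. Under such a map, preimages of connected sets are connected. Both sets in the statement are such preimages, and they are semialgebraic.
\end{proof}

\begin{cor}\label{cor:solid}
Let $\Delta\subset\R^n$ be a lattice polytope of dimension $n$ and let $k\ge0$. Among all Laurent polynomials with Newton polytope $\Delta$, each of the following sets is non-empty and path-connected:
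\begin{enumerate}
\item[(a)] the polynomials with solid amoeba;
\item[(b)] the polynomials with amoeba of genus at most $k$;
\item[(c)] the polynomials whose amoeba has at most $\#V+k$ complement components.
\end{enumerate}
The same is true if non-zero values are prescribed for the coefficients at the vertices. In that case the set in \textup{(a)} is also compact.
\end{cor}

\begin{proof}
Take $A=\Delta\cap\Z^n$ and all $\rho_\alpha=0$, and put $Z_\emptyset=\mathcal P_A$. The set in (a) is $Z_{A\setminus V}$. The sets in (b) and (c) are unions of sets $Z_S$, each of which contains $Z_{A\setminus V}$. Now use Theorem~\ref{thm:slice}.
\end{proof}

\begin{exa}
Let $n=1$ and $\Delta=[-k,h]$ with $k,h\ge1$. Number the roots of $f_c$ so that $|\zeta_1|\le\cdots\le|\zeta_{k+h}|$. For $-k<j<h$, the component $E_j(f_c)$ is empty exactly when $|\zeta_{k+j}|=|\zeta_{k+j+1}|$. For $S=\{0,\ldots,s\}$ with $s<h$ we conclude that
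\[
\{c\in\C^{s+1}:\ |\zeta_k|=|\zeta_{k+1}|=\cdots=|\zeta_{k+s+1}|\}
\]
is connected. The case $s=0$ is Ullman's theorem \cite{Ull}. For $s>0$ these sets were introduced, and shown to be compact, by Alexandersson and Shapiro \cite{AS} in their work on rectangular Toeplitz matrices.
\end{exa}

For barycentric circuits with $n\ge2$, the set of inner coefficients giving genus zero is a topological disc \cite{TdW}. Example~\ref{exa:loop} below shows that in general the set in Theorem~\ref{thm:slice}(a) need not be simply connected.

\section{Complement components of prescribed volume}\label{sec:vol}

We keep the family \eqref{eq:family} with fixed $g$, and we assume from now on that $S$ lies in the interior of $\Delta$. The components $E_\alpha(f_c)$, $\alpha\in S$, are then bounded. We record their volumes and phases in the map
\[
M:\C^S\to\C^S,\qquad M_\alpha(c)\ =\ \vol\big(E_\alpha(f_c)\big)\,\frac{\pi_\alpha(f_c)}{|\pi_\alpha(f_c)|},
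\]
where $M_\alpha(c)=0$ if $E_\alpha(f_c)=\emptyset$. The walls $W_\alpha$, $\alpha\in S$, meet our family in the preimages of the coordinate hyperplanes. By Theorem~\ref{thm:slice} and its proof, the preimage of every coordinate subspace is connected.

\begin{lem}\label{lem:cont}
The map $M$ is continuous.
\end{lem}

\begin{proof}
The phase is continuous where the volume is positive, so it suffices to treat the volume. Let $\alpha\in S$ and $f=f_c=\sum b_\beta\z^\beta$. The convex function $N_f(\w)-\langle\alpha,\w\rangle$ is constant on the open set $E_\alpha(f)$, and hence minimal there. For $\w\in E_\alpha(f)$ and $\beta\in V$ this gives
\[
\log|b_\beta|+\langle\beta-\alpha,\w\rangle\ \le\ N_f(\w)-\langle\alpha,\w\rangle\ \le\ N_f(0)\ \le\ \log\sum_{\gamma\in A}|b_\gamma|.
\]
As $\alpha$ is an interior point of $\Delta$, the sets $E_\alpha(f_c)$ are bounded locally uniformly in $c$.

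Let $c^{(j)}\to c$ and put $E_j=E_\alpha(f_{c^{(j)}})$. Every point of $E_\alpha(f_c)$ lies in $E_j$ for large $j$. By Fatou's lemma, $\vol E_\alpha(f_c)\le\liminf\vol E_j$.

Conversely, suppose that $\vol E_j\to v>0$ along a subsequence. By Blaschke's selection theorem we may assume that the closures of the $E_j$ converge to a convex body $K$ of volume $v$. Every compact subset of the interior of $K$ lies in $E_j$ for large $j$. By Hurwitz's theorem $f_c$ has no zero over the interior of $K$, and the order there is $\alpha$. Hence $v\le\vol E_\alpha(f_c)$.
\end{proof}

\begin{thm}\label{thm:vol}
The map $M$ is proper and has degree one. In particular, for all numbers $v_\alpha\ge0$ and $\theta_\alpha\in\R$, $\alpha\in S$, there is a $c\in\C^S$ such that for each $\alpha\in S$ the component $E_\alpha(f_c)$ has volume $v_\alpha$ and, if $v_\alpha>0$, phase $e^{i\theta_\alpha}$. If $g$ is real and all $e^{i\theta_\alpha}$ are $\pm1$, then $c$ can be chosen real.
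\end{thm}

\begin{proof}
Let $\rho>0$. By Lemma~\ref{lem:infty}(b) and \eqref{eq:phase}, for every $c$ of sufficiently large norm there is an $\alpha\in S$ with
\[
|M_\alpha(c)|\ge(2\rho)^n\qquad\text{and}\qquad\RE\big(M_\alpha(c)/c_\alpha\big)>0.
\]
Since $\rho$ is arbitrary, the first inequality shows that $M$ is proper. The second shows that the homotopy $(1-t)M(c)+tc$, $0\le t\le1$, has no zero on large spheres. So $M$ has the same degree as the identity, and is therefore surjective.

Conjugating the coefficients of a polynomial preserves its complement components and conjugates their periods. For real $g$ the map $M$ thus sends $\R^S$ to $\R^S$, and the same argument applies to this restriction.
\end{proof}

The theorem can be applied to the faces of $\Delta$ one after another, in order of increasing dimension. For a face $\Gamma$, regard the truncation $f_\Gamma$ as a polynomial in $\dim\Gamma$ variables, and vary the coefficients in the relative interior of $\Gamma$. In this way one prescribes the vertex coefficients together with the volumes of all the sets $E_\alpha(f_\Gamma)$, where $\alpha\in A\setminus V$ lies in the relative interior of $\Gamma$. Such a set is non-empty if and only if $E_\alpha(f)$ is. To see this, translate in a direction which exposes $\Gamma$, and use the description of the recession cones and Hurwitz's theorem. For $A=\Delta\cap\Z^n$, recording only which volumes are positive gives back Rullg{\aa}rd's existence theorem.

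The degree also carries information on the strata
\[
\Sigma_T\ =\ \big\{c\in\C^S:\ \{\alpha\in S:E_\alpha(f_c)\ne\emptyset\}=T\big\},\qquad T\subset S.
\]

\begin{cor}
For every $T\subset S$, the map $\Sigma_T\to(S^1)^T$ given by the phases is injective on cohomology. In particular, the $j$-th Betti number of $\Sigma_T$ is at least $\binom{\#T}{j}$.
\end{cor}

\begin{proof}
Let $K=(S^1)^T\times\{0\}\subset\C^S$, and let $O$ be a tubular neighborhood of $K$. The map $M^{-1}(O)\to O$ is proper of degree one. By Poincar\'e duality, $H^*(K)=H^*(O)\to H^*(M^{-1}(O))$ is injective. As $O$ shrinks, the sets $M^{-1}(O)$ run through a neighborhood basis of $M^{-1}(K)$. Hence $H^*(K)$ injects into the \v Cech cohomology of $M^{-1}(K)$. On $M^{-1}(K)\subset\Sigma_T$ the map $M$ agrees with the phase map, so this injection factors through the cohomology of the semialgebraic set $\Sigma_T$.
\end{proof}

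We close with an example which marks the limits of Theorems~\ref{thm:slice} and~\ref{thm:vol}.

\begin{exa}\label{exa:loop}
Let $\Delta=[-1,1]^3$ and $S=\{0\}$. Up to a shift of the parameter,
\[
f_c\ =\ c+\prod_{j=1}^3\big(1+z_j-z_j^{-1}\big)
\]
is a family of the form \eqref{eq:family}. It is invariant under $\z\mapsto(-z_1^{-1},-z_2^{-1},-z_3^{-1})$. So the convex set $E_0(f_c)$ is centrally symmetric, and it is non-empty exactly when it contains the origin. On the unit torus each factor has the form $1+it$ with $t\in[-2,2]$. Hence $E_0(f_0)\ne\emptyset$, whereas $E_0(f_c)=\emptyset$ along the loop
\[
c=-(1+it)^3,\qquad|t|\le\sqrt3,
\]
which winds once around $c=0$. The set of parameters of genus zero is thus connected but not simply connected.

Moreover, let $M'$ agree with $M$ on the unbounded component of $\{c:E_0(f_c)\ne\emptyset\}$ and vanish elsewhere. Then $M'$ is continuous, proper and of degree one. So the volume and phase of $E_0(f_0)$ occur a second time, at a parameter in the unbounded component.
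\end{exa}

\begin{thebibliography}{99}

\bibitem{AS} P.~Alexandersson and B.~Shapiro, \emph{Around multivariate Schmidt--Spitzer theorem}, arXiv:1302.3716.

\bibitem{AF} A.~Andreotti and T.~Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. (2) \textbf{69} (1959), 713--717.

\bibitem{FPT} M.~Forsberg, M.~Passare, and A.~Tsikh, \emph{Laurent determinants and arrangements of hyperplane amoebas}, Adv. Math. \textbf{151} (2000), 45--70.

\bibitem{GKZ} I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{KO} R.~Kenyon and A.~Okounkov, \emph{Planar dimers and Harnack curves}, Duke Math. J. \textbf{131} (2006), 499--524.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, Berlin, 2004.

\bibitem{Mik} G.~Mikhalkin, \emph{Amoebas of algebraic varieties and tropical geometry}, Different faces of geometry, Kluwer/Plenum, New York, 2004, pp.~257--300.

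\bibitem{Nis} M.~Nisse, \emph{Solid amoebas of maximally sparse polynomials}, preprint, arXiv:2603.21116.

\bibitem{PR} M.~Passare and H.~Rullg{\aa}rd, \emph{Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope}, Duke Math. J. \textbf{121} (2004), 481--507.

\bibitem{Pur} K.~Purbhoo, \emph{A Nullstellensatz for amoebas}, Duke Math. J. \textbf{141} (2008), 407--445.

\bibitem{Ru1} H.~Rullg{\aa}rd, \emph{Polynomial amoebas and convexity}, Research Reports in Mathematics, no.~8, Stockholm University, 2001.

\bibitem{Ru2} H.~Rullg{\aa}rd, \emph{Topics in geometry, analysis and inverse problems}, Ph.D. thesis, Stockholm University, 2003.

\bibitem{TdW} T.~Theobald and T.~de~Wolff, \emph{Amoebas of genus at most one}, Adv. Math. \textbf{239} (2013), 190--213.

\bibitem{Ull} J.~L.~Ullman, \emph{A problem of Schmidt and Spitzer}, Bull. Amer. Math. Soc. \textbf{73} (1967), 883--885.

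\end{thebibliography}

\end{document}
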